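\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\un}{x^{\mathrm{un}}}

\begin{document}
\title{Detecting an Odd Restless Markov Arm\\ with or without a Trembling Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider independent finite-state Markov arms that keep evolving whether or not they are observed. One arm has a transition matrix different from the rest. It must be identified, with error probability at most $\epsilon$, by pulling one arm at a time. Karthik and Sundaresan found the growth rate of the least expected time when the matrices are known and each pull is replaced by a uniformly random pull with probability $\eta>0$.

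For every $\eta\in[0,1]$, including the open case $\eta=0$, we show that the least expected time is $\log(1/\epsilon)/R_\eta+O(\sqrt{\log(1/\epsilon)})$. The order of the remainder cannot be improved for any $\eta$. The supremum defining $R_\eta$ is attained, and $R_\eta$ is Lipschitz in $\eta$. When the matrices are unknown, we give one policy that achieves the optimal growth rate on every instance, without the regularity assumptions of earlier work. That result also covers best arm identification with no cap on the delays. For known matrices, the square-root bound extends to noisy observations.
\end{abstract}

\section{Introduction}
In odd arm identification, one arm of a multi-armed bandit follows a different law from all the others. A decision maker who observes one arm at a time must name it quickly, with error probability at most $\epsilon$. For independent and identically distributed (iid) observations \cite{VAS,VS} and for rested Markov arms \cite{KSrested}, the least expected time grows like a known constant times $\log(1/\epsilon)$. This paper concerns \emph{restless} Markov arms, which also evolve while unobserved. What a pull reveals then depends on how long ago the arm was last seen (its \emph{delay}) and on the state in which it was seen.

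Karthik and Sundaresan \cite{KS} determined the constant for restless arms under two conditions. The transition probability matrices (TPMs) $P_1$ of the odd arm and $P_2$ of the other arms are known. The decision maker also has a \emph{trembling hand}: with probability $\eta>0$, the intended pull is replaced by a uniformly random one. They posed the removal of each condition as an open question. We remove both. For known TPMs we also find the worst-case order of the remainder.

\subsection{Motivation and the Role of the Trembling Hand}
The trembling hand models lapses of attention in visual search. It also makes the process of delays and last observed states ergodic under every stationary policy, and the analysis in \cite{KS} rests on this. A sensor or a scheduler has no such lapses, so $\eta=0$ is the natural model there. One can tremble on purpose and let $\eta\downarrow0$, but it was not known whether the resulting upper bound meets the lower bound.

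\subsection{Prior Works on Restless Markov Arms}
The closest works after \cite{KS} are the following. The paper \cite{KSlearn} treats unknown TPMs with $\eta>0$. Its upper bound needs a continuous selection of near-optimal policies and a regularity condition on the TPMs. The paper \cite{KRT} treats best arm identification with $\eta=0$ and TPMs known up to a permutation. It caps the delays, and leaves open whether its bounds meet as the cap is lifted. The paper \cite{KTMT} obtains matching bounds for a one-parameter family of TPMs, with the cap built into the problem. All these results are of first order. A related search problem, for a two-state hidden Markov anomaly, is studied in \cite{CCZ}.

Our problem is an instance of Chernoff's sequential design of experiments \cite{Chernoff}. First-order optimality for controlled Markov observations is studied in \cite{NV}, and second-order efficiency for iid observations in \cite{Keener,LL}. Square-root terms are known to occur in symmetric multihypothesis tests without control \cite{DTV}.

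\subsection{An Overview of the Results and Our Contributions}
Write $\Lambda=\log(1/\epsilon)$.
\begin{enumerate}
\item For known TPMs and every $\eta\in[0,1]$, the least expected time lies between $\Lambda/R_\eta-c$ and $\Lambda/R_\eta+c\sqrt\Lambda$, with $c$ independent of $\eta$. For every $\eta$ there are instances on which a term of order $\sqrt\Lambda$ is unavoidable (Theorem~\ref{thm:known}).

\item For an arbitrary class of ergodic TPMs and every $\eta\in[0,1]$, one policy is first-order optimal at every identifiable instance (Theorem~\ref{thm:general}). This covers every instance of the odd arm problem with unknown TPMs.

\item The supremum defining $R_\eta$ is attained, and $R_\eta$ is Lipschitz on $[0,1]$. Capping the delays at $d_{\max}$ costs $O(1/d_{\max})$ (Proposition~\ref{prop:R}). This answers the questions on attainment and on the limit $\eta\downarrow0$ in \cite{KS}, and the question on the cap in \cite{KRT}.

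\item The bounds of item 1 also hold when the states are seen through a noisy channel (Theorem~\ref{thm:noisy}).

\item In place of ergodicity, we use the fact that any pulling rule can be imitated from any starting state with a bounded expected number of discrepancies. Driving a policy with virtual observations is an idea from \cite{WHL}; see also \cite{HXCW}. We use it in a form that is uniform in $\eta$, in the rule and in the horizon.

\item To obtain the $\sqrt\Lambda$ remainder, we repeatedly favour the alternative that has been refuted least, in the spirit of \cite{Blackwell,Keener,LL}. The main new estimate bounds the fluctuations of a near-optimal rule by the amount of correction that is available cheaply (Appendix~\ref{app:known}). It needs no mixing property of the rule.
\end{enumerate}

\subsection{Organisation of the Paper}
Section~\ref{sec:model} formulates the problem. Section~\ref{sec:mdp} studies the underlying Markov decision problem (MDP). Sections~\ref{sec:lower} and \ref{sec:ach} give the lower and upper bounds, and Section~\ref{sec:main} combines them. Section~\ref{sec:noisy} treats noisy observations and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

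\section{Notations and Problem Formulation}\label{sec:model}
Let $\mathcal A=\{1,\dots,K\}$, $K\ge3$, be the set of arms, and let $\mathcal S$ be a finite set. A \emph{configuration} $C$ assigns to each arm $a$ an irreducible aperiodic TPM $P_{C,a}$ on $\mathcal S$, with stationary law $\mu_{C,a}$. The arms are independent. An \emph{identification problem} is a class $\mathcal C$ of configurations with a correct answer $h(C)\in\mathcal A$ for each $C\in\mathcal C$. There are two main examples.
\begin{itemize}
\item \emph{Known TPMs.} Here $P_1\ne P_2$ are fixed and $\mathcal C=\{C_1,\dots,C_K\}$, where $C_h$ gives $P_1$ to arm $h$ and $P_2$ to the others. The answer for $C_h$ is $h$.
\item \emph{Unknown TPMs.} Here $\mathcal C$ consists of all such configurations, over all ergodic pairs $P_1\neq P_2$.
\end{itemize}
Call $C$ \emph{identifiable} if it is at positive Euclidean distance from $\{C'\in\mathcal C:h(C')\ne h(C)\}$. In both examples every configuration is identifiable. Indeed, a configuration with odd arm $h'\ne h$ gives the same TPM to $h$ and to any third arm.

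\subsection{Delays and Last Observed States}
At time $t\geq0$, arm $a$ has delay $d_a(t)$ and last observed state $i_a(t)$. Together these form the \emph{state} $s_t\in\mathbb S=(\mathbb N\times\mathcal S)^K$. If $A_t=a$ is pulled, the observation $Y_t$ has law $P_{C,a}^{d_a(t)}(\cdot|i_a(t))$. The pair of arm $a$ then becomes $(1,Y_t)$, and the other delays grow by one.

We assume that $s_0$ is observed, that $d_a(0)\le K$, and that the law of $s_0$ does not depend on $C$.\footnote{Our results also hold if the chains start unobserved from a common law, as in \cite{KS}. Revealing the initial states can only help, so the lower bounds persist. The upper bounds hold conditionally on $s_0$. To apply them, first repeat the intended sequence $1,\dots,K$ until it is carried out exactly. This takes at most $K^{K+1}$ pulls on average.}

\subsection{Policy}
Fix $\eta\in[0,1]$. Let $\mathcal F_t$ contain all observations and private randomness before pull $t$. A hand with parameter $\eta$ can realise exactly those ways of pulling for which
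\[
P(A_t=a\mid\mathcal F_t)\ge\eta/K\quad\text{for all }a,t.
\]
We call them \emph{$\eta$-rules}. Independent uniform pulls form an $\eta$-rule for every $\eta$.

A \emph{policy} consists of an $\eta$-rule, a stopping time $\tau$ (the number of pulls) and a declared answer $\theta$. Let $\Pi(\epsilon)$ be the set of policies with $P_C(\tau<\infty,\theta\ne h(C))\le\epsilon$ for all $C\in\mathcal C$. We study
\[
T_\eta(\epsilon,C)=\inf_{\pi\in\Pi(\epsilon)}E_C[\tau],\qquad 0<\epsilon\le1/4 .
\]
The letter $c$ denotes a positive constant that may change between occurrences. It may depend on $\mathcal C$ and on the true configuration, but not on $\eta$, $\epsilon$, the time or the state.

\subsection{Tables and Likelihoods}
The \emph{mark} of pull $t$ is $u_t=(A_t,d_{A_t}(t),i_{A_t}(t),Y_t)$. For a mark $u=(a,d,i,j)$, put $p_C(u)=P_{C,a}^d(j|i)$. A \emph{table} is a nonnegative summable function on marks, and $\|\cdot\|$ denotes the $\ell_1$ norm. The table $N_n$ counts the marks of the first $n$ pulls. For any array $C'$ of $K$ stochastic matrices, define
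\[
\ell(C';x)=\sum_u x(u)\log\frac1{p_{C'}(u)}\in[0,\infty].
\]
This is additive and nondecreasing in $x$. Up to a factor free of $C'$, the likelihood after $n$ pulls is $L_n(C')=e^{-\ell(C';N_n)}$.

From now on, $C$ is the true configuration. A mark is \emph{possible} if $p_C(u)>0$. Let $\e$ be the indicator table of the possible marks with $d=1$. Fix $M$ such that $P_{C,a}^M$ is entrywise positive for all $a$.

\section{Preliminaries on MDPs}\label{sec:mdp}
When $\eta=0$, an arm may never be pulled. We therefore allow infinite delays. Put $\bar{\mathbb S}=((\mathbb N\cup\{\infty\})\times\mathcal S)^K$ and $P_{C,a}^\infty(\cdot|i)=\mu_{C,a}$, and let $Q(s'|s,a)$ be the resulting transition kernel. Let $\mathcal V_\eta$ be the set of probability measures $\nu$ on $\bar{\mathbb S}\times\mathcal A$ such that
\begin{align}
\sum_a\nu(s',a)&=\sum_{s,a}\nu(s,a)Q(s'|s,a)&&\text{for all }s',\label{eq:balance}\\
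\nu(s,a)&\ge\frac\eta K\sum_{a'}\nu(s,a')&&\text{for all }s,a.\label{eq:floor}
\end{align}
The table of $\nu$ is $x^\nu(a,d,i,j)=\nu(d_a=d,i_a=i,A=a)\,P^d_{C,a}(j|i)$, for $d<\infty$. Put $\mathcal X_\eta=\{x^\nu:\nu\in\mathcal V_\eta\}$. These sets shrink as $\eta$ grows. As in \cite{KS}, a \emph{stationary randomised strategy} (SRS) draws the intended arm from a law that depends only on $s_t$.

\begin{Lemma}\label{lem:compact}
The set $\mathcal X_\eta$ is a nonempty, convex, $\ell_1$-compact set of probability vectors. For $\eta>0$, the set $\mathcal V_\eta$ consists of the stationary state-action laws of the SRS policies. Further, $\mathcal X_1=\{\un\}$, where $\un\ge\kappa\e$ for some $\kappa>0$.
\end{Lemma}

\begin{Lemma}\label{lem:sim}
There is $\gamma=\gamma(C)<\infty$ with the following property. Let $\sigma$ be an $\eta$-rule, $\tilde s\in\bar{\mathbb S}$ and $s\in\mathbb S$. Starting from $s$, some $\eta$-rule maintains a virtual trajectory that has the law of $\sigma$ started from $\tilde s$, and pulls the same arms as that trajectory. The expected total number of times at which the real and virtual marks differ is at most $\gamma$.
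\end{Lemma}

\begin{prop}\label{prop:finite}
For every $\eta\in[0,1]$ and every starting state in $\mathbb S$, deterministic or random, the following hold.
\begin{enumerate}
\item[(a)] For each $x\in\mathcal X_\eta$ and each $n$, some $\eta$-rule has $\|E_CN_n-nx\|\le2\gamma$.
\item[(b)] For each $\eta$-rule and each stopping time $\tau$ of finite mean, some $x\in\mathcal X_\eta$ has $\|E_CN_\tau-E_C[\tau]\,x\|\le2\gamma$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}[Proofs of Lemmas~\ref{lem:compact}, \ref{lem:sim} and Proposition~\ref{prop:finite}]
See Appendix~\ref{app:mdp}.
\end{IEEEproof}

We now define the constant. Let
\[
\Alt(C)=\{C'\in\mathcal C: h(C')\ne h(C),\ \ell(C';\e)<\infty\}.
\]
Any other configuration with a different answer forbids a transition that occurs under $C$, and is ruled out once that transition is seen. For a table $x$ on the possible marks, put $F(x)=\inf_{C'\in\Alt(C)}\{\ell(C';x)-\ell(C;x)\}$. Define
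\begin{equation}\label{eq:R}
R_\eta=R_\eta(C)=\sup_{x\in\mathcal X_\eta}F(x)=\sup_{\nu\in\mathcal V_\eta}\ \inf_{C'\in\Alt(C)}\sum_{s,a}\nu(s,a)\,D\big(P_{C,a}^{d_a}(\cdot|i_a)\,\big\|\,P_{C',a}^{d_a}(\cdot|i_a)\big),
\end{equation}
where $D$ is relative entropy. If $\Alt(C)$ is empty, we set $R_\eta=\infty$ and $1/R_\eta=0$. Suppose that $\eta>0$ and that the TPMs are known and have the same zero pattern. Then, by Lemma~\ref{lem:compact}, \eqref{eq:R} is the constant $R^*(P_1,P_2)$ of \cite{KS}.

The alternatives may have very small entries and may mix very slowly. The next lemma shows that a few delay-one observations pay for any error in a table, for all alternatives at once.

\begin{Lemma}\label{lem:absorb}
Let $x,y$ be tables on the possible marks.
\begin{enumerate}
\item[(a)] For every array $C'$ and every possible mark $u$, we have $\log(1/p_{C'}(u))\le M\ell(C';\e)$. Hence $\ell(C';x)\le\ell(C';y+\beta\e)$ whenever $\beta\ge M\|x-y\|$.
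\item[(b)] If $\Alt(C)\neq\emptyset$, $x\in\mathcal X_\eta$ and $t\ge0$, then $F(y)\le tR_\eta+c\|y-tx\|$.
\end{enumerate}
\end{Lemma}

\begin{prop}\label{prop:R}
Suppose that $\Alt(C)\ne\emptyset$.
\begin{enumerate}
\item[(a)] The supremum in \eqref{eq:R} is finite and attained. For $\eta>0$ it is attained by an SRS policy. If $C$ is identifiable, then $R_\eta\ge R_1>0$.
\item[(b)] For $0\le\eta\le\eta'\le1$, we have $0\le R_\eta-R_{\eta'}\le c(\eta'-\eta)$.
\item[(c)] For $\eta=0$ and all large $d_{\max}$, restricting \eqref{eq:R} to measures under which no delay exceeds $d_{\max}$ lowers the value by at most $c/d_{\max}$.
\item[(d)] For known TPMs, $n$ steps of value iteration on $O(n^K)$ states give $R_\eta$ to within $c/n$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}[Proofs of Lemma~\ref{lem:absorb} and Proposition~\ref{prop:R}]
See Appendix~\ref{app:R}.
\end{IEEEproof}

\section{Lower Bound}\label{sec:lower}
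We begin with a tail form of the usual change of measure; compare \cite{KCG}.

\begin{Lemma}\label{lem:com}
Let $\pi\in\Pi(\epsilon)$ have $E_C[\tau]<\infty$, and let $C'\in\Alt(C)$. Then $Z=\log(L_\tau(C)/L_\tau(C'))$ satisfies $E_C[(\Lambda-Z)^+]\le2$.
\end{Lemma}
\begin{IEEEproof}
A change of measure gives $P_C(Z\le y)\le e^y$. It also gives
\[
P_C(Z\le y)\le\epsilon+e^yP_{C'}(\tau<\infty,\theta=h(C))\le\epsilon+\epsilon e^y .
\]
Integrate the first bound over $y\le-\Lambda$ and the second over $|y|<\Lambda$. The total is at most $\epsilon+2\Lambda\epsilon+1\le2$.
\end{IEEEproof}

\begin{prop}\label{prop:lower}
If $C$ is identifiable, then $T_\eta(\epsilon,C)\ge\Lambda/R_\eta-c$.
\end{prop}
\begin{IEEEproof}
We may assume that $\Alt(C)\neq\emptyset$ and $E_C[\tau]<\infty$. By Lemma~\ref{lem:com}, $F(E_CN_\tau)\ge\Lambda-2$. By Proposition~\ref{prop:finite}(b) and Lemma~\ref{lem:absorb}(b), $F(E_CN_\tau)\le R_\eta E_C[\tau]+c$. Divide by $R_\eta\ge R_1>0$.
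\end{IEEEproof}

Proposition~\ref{prop:lower} treats the alternatives one at a time. A policy must refute all of them, and this can cost more.

\begin{prop}\label{prop:sharp}
For every $K\ge3$ and $\eta\in[0,1]$, there are known TPMs $P_1,P_2$ with the same zero pattern, and $c_\eta>0$, such that $T_\eta(\epsilon,C_h)\ge\Lambda/R_\eta+c_\eta\sqrt\Lambda$ for all small $\epsilon$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

\section{Achievability}\label{sec:ach}
\subsection{Known TPMs}
Assume in this subsection that $P_1$ and $P_2$ have the same zero pattern. Put
\[
Z_{hj}(n)=\log\frac{L_n(C_h)}{L_n(C_j)},\qquad Z_h(n)=\min_{j\ne h}Z_{hj}(n).
\]
Let $J=K-1$, and index $\mathbb R^J$ by the arms $j\neq h$. For $r\in\mathbb R^J$, let $\bar r$ be the mean of the coordinates, and let $r^\circ=r-\bar r\mathbf 1$. Let $\xi_t\in\mathbb R^J$ be the increment of $(Z_{hj})_{j\ne h}$ at pull $t$. Let $\mathcal R_n(s)$ be the set of values of $E_{C_h}\sum_{t<n}\xi_t$ over all $\eta$-rules started from $s$. Our analysis uses only the following three properties.

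\begin{Lemma}\label{lem:three}
There are constants $b,c_0,w$ and $\delta>0$, independent of $\eta$, such that the following hold under $C_h$.
\begin{enumerate}
\item[(i)] $\|\xi_t\|_\infty\le b$.
\item[(ii)] There is a compact convex set $\mathcal R\subset[-b,b]^J$, invariant under permutations of the coordinates, with $R_\eta=\max_{r\in\mathcal R}\bar r$. For all $n$ and $s$, the Hausdorff distance in $\|\cdot\|_\infty$ between $\mathcal R_n(s)$ and $n\mathcal R$ is at most $c_0$.
\item[(iii)] Under uniform pulls from any state, $E\exp(-\frac12\sum_{t<w}\xi_{t,j})\le1-\delta$ for every $j$.
\end{enumerate}
\end{Lemma}

For $y\ge0$, define
\begin{equation}\label{eq:psi}
\psi(y)=\max\{r_j^\circ: r\in\mathcal R,\ \bar r\ge R_\eta-y\}.
\end{equation}
This is the most that one can favour alternative $j$ while giving up $y$ of the average rate. By symmetry it does not depend on $j$. It is concave and nondecreasing, and $\psi(0)\ge0$ because $R_\eta\mathbf 1\in\mathcal R$.

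Put $m=\lceil\sqrt\Lambda\rceil$ and $\omega=m\psi(1/m)$. Take a maximiser in \eqref{eq:psi} for $y=1/m$, and average it over the permutations that fix $j$. This gives $r^{(j)}\in\mathcal R$ with mean at least $R_\eta-1/m$. The vector $m(r^{(j)})^\circ$ equals $\omega$ in coordinate $j$ and $-\omega/(J-1)$ in the others.

\vspace{.1in}\hrule\vspace{.1in}
\noindent\textbf{\underline{\emph{Policy} $\pi^\star(\epsilon)$}}\\
(1) Pull uniformly until $Z_{\hat h}(n)\ge m$ for some arm $\hat h$.\\
(2) Play $k=\lceil\Lambda/(mR_\eta)\rceil$ blocks of $m$ pulls. Before each block, pick the arm $j\ne\hat h$ for which $Z_{\hat hj}$ has gained least since this step began. Use an $\eta$-rule whose expected gain over the block, computed as if $\hat h$ were odd, is within $c_0$ of $mr^{(j)}$.\\
(3) Pull uniformly until $Z_\theta(n)\ge\Lambda+\log(K-1)$ for some arm $\theta$. Stop and declare $\theta$.
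\vspace{.1in}\hrule\vspace{.1in}

\begin{prop}\label{prop:known}
We have $\pi^\star(\epsilon)\in\Pi(\epsilon)$, and its stopping time satisfies $E_{C_h}[\tau]\le\Lambda/R_\eta+c\sqrt\Lambda$ for every $h$.
\end{prop}
\begin{IEEEproof}[Proofs of Lemma~\ref{lem:three} and Proposition~\ref{prop:known}]
See Appendix~\ref{app:known}.
\end{IEEEproof}

\subsection{Unknown TPMs and Arbitrary Classes}
Let $\bar L_n$ be the average of $L_n(C')$ when all the rows of $C'$ are drawn independently and uniformly from the simplex. Comparing an averaged likelihood with a maximised one is the stopping method of \cite{VS}.

\vspace{.1in}\hrule\vspace{.1in}
\noindent\textbf{\underline{\emph{Policy} $\pi^\dagger(\epsilon)$}}\\
Stop and declare $\theta$ as soon as some answer $\theta$ satisfies $\bar L_n\ge\epsilon^{-1}\sup\{L_n(C'):C'\in\mathcal C,\ h(C')\ne\theta\}$. Until then, run the following stages for $m=1,2,\dots$\\
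(1) Make $m^9$ uniform pulls, and consider those with delay one. Let $\hat C$ be the array of their empirical TPMs, with uniform rows where there are no data. Let $\hat\e$ be the indicator table of their marks. Let $\hat h$ be the answer whose set of configurations is nearest to $\hat C$.\\
(2) Play $m^8$ blocks of $m^2$ pulls. In each block, use an $\eta$-rule that maximises, to within $1$,
\[
\hat F(\hat x)=\inf_{C'\in\mathcal C:\,h(C')\ne\hat h}\ell(C';\hat x+\sqrt m\,\hat\e)-\ell(\hat C;\hat x).
\]
Here $\hat x$ is the expected table of the block under $\hat C$, from the current state. If the supremum is infinite, use any $\eta$-rule.
\vspace{.1in}\hrule\vspace{.1in}

The analysis compares only the values of these optimisation problems. The maximisers need not depend continuously on $\hat C$.

\begin{prop}\label{prop:general}
We have $\pi^\dagger(\epsilon)\in\Pi(\epsilon)$. For every identifiable $C$, its stopping time satisfies $E_C[\tau]\le\Lambda/R_\eta+c\Lambda^{10/11}$. If also $\Alt(C)=\emptyset$, then $E_C[\tau]\le c$.
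\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

\section{Main Results}\label{sec:main}
\begin{thrm}\label{thm:known}
Let $K\ge3$, and let $P_1\ne P_2$ be known ergodic TPMs. There is $c<\infty$ such that, for all $\eta\in[0,1]$, $\epsilon\in(0,1/4]$ and $h\in\mathcal A$,
\begin{equation}\label{eq:main}
\frac{\log(1/\epsilon)}{R_\eta}-c\ \le\ T_\eta(\epsilon,C_h)\ \le\ \frac{\log(1/\epsilon)}{R_\eta}+c\sqrt{\log(1/\epsilon)} .
\end{equation}
One policy achieves the upper bound for all $h$. For every $K$ and $\eta$, there are $P_1,P_2$ for which the last term cannot be replaced by $o(\sqrt{\log(1/\epsilon)})$.
\end{thrm}
\begin{IEEEproof}
If the zero patterns agree, combine Propositions~\ref{prop:lower} and \ref{prop:known}. If they differ, then $\Alt(C_h)=\emptyset$ and Proposition~\ref{prop:general} applies. The last claim is Proposition~\ref{prop:sharp}.
\end{IEEEproof}

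\begin{thrm}\label{thm:general}
For every identification problem, every $\eta\in[0,1]$ and every identifiable $C$,
\[
\lim_{\epsilon\downarrow0}\frac{T_\eta(\epsilon,C)}{\log(1/\epsilon)}=\lim_{\epsilon\downarrow0}\frac{E_C[\tau(\pi^\dagger(\epsilon))]}{\log(1/\epsilon)}=\frac1{R_\eta(C)} .
\]
The policy $\pi^\dagger(\epsilon)$ does not depend on $C$. In particular, it is asymptotically optimal on every instance of the odd arm problem with unknown TPMs.
\end{thrm}
\begin{IEEEproof}
Combine Propositions~\ref{prop:lower} and \ref{prop:general}.
\end{IEEEproof}

\section{Noisy Observations}\label{sec:noisy}
Noisy observations were left for future work in \cite{KS}. Suppose that a pull returns the state of the arm through a known memoryless channel $G$. The channel has a finite output alphabet, and all its entries are positive. The chains start from a common law. Define $Z_{hj}$ and $T_\eta$ using the channel outputs.

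\begin{thrm}\label{thm:noisy}
Let $P_1,P_2$ be known ergodic TPMs whose stationary output processes have different laws. For every $\eta\in[0,1]$, the limit
\[
R_\eta=\lim_{n\to\infty}\frac1n\ \max_{\eta\text{-rules}}\ \frac1{K-1}\sum_{j\ne h}E_{C_h}[Z_{hj}(n)]
\]
exists and is positive, and \eqref{eq:main} holds with this $R_\eta$.
\end{thrm}
\begin{IEEEproof}
See Appendix~\ref{app:noisy}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}
\begin{enumerate}
\item In \cite{KS}, $R_0^*$ denotes the value obtained at $\eta=0$ by optimising over ergodic SRS policies. It lies between $R_\eta$ and our $R_0$ for every $\eta>0$. Proposition~\ref{prop:R}(b) therefore gives $\lim_{\eta\downarrow0}R_\eta=R_0^*=R_0$.

\item Proposition~\ref{prop:R}(c) shows that the capped values in \cite{KRT} converge to the flow-constrained value without a cap. By Theorem~\ref{thm:general}, this value gives the optimal growth rate for the problem studied there.

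\item Infinite delays are needed for attainment at $\eta=0$. For iid Bernoulli arms with parameters $1/3$ and $2/3$, an optimal measure pulls only the odd arm.

\item We have not determined the exact second-order term of each instance. For unknown TPMs, the exponent $10/11$ is not optimised, and we do not know whether $1/2$ is achievable. We also make no claim that $\pi^\dagger$ is computationally efficient. Noisy observations with unknown TPMs are not covered.
\end{enumerate}

\appendices
\section{Proofs of Lemmas~\ref{lem:compact}, \ref{lem:sim} and Proposition~\ref{prop:finite}}\label{app:mdp}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:compact}]
Summing \eqref{eq:balance} over the states with $d_a'=\infty$ gives $\nu(d_a=\infty)=\nu(d_a=\infty,A\ne a)$. Thus $\nu(d_a=\infty,A=a)=0$, and $x^\nu$ has mass one. Convexity is clear.

Let $\nu_k$ be probability measures that satisfy \eqref{eq:floor}, and that satisfy \eqref{eq:balance} up to an $\ell_1$ error tending to zero. The space $\bar{\mathbb S}\times\mathcal A$ is compact, so a subsequence converges weakly to some $\nu$. Since $P_{C,a}^d\to P_{C,a}^\infty$, the kernel $Q$ maps continuous functions to continuous functions. Hence $\nu\in\mathcal V_\eta$. For finite $d$, the set $\{d_a=d,i_a=i,A=a\}$ is open and closed. So $x^{\nu_k}\to x^\nu$ pointwise along the subsequence, and in $\ell_1$ by Scheff\'e's lemma. This proves compactness.

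Now take any $\eta$-rule and stopping times $T_k$ with finite means tending to infinity. The measures $\nu_k=E\sum_{t<T_k}\delta_{(s_t,A_t)}/ET_k$ satisfy \eqref{eq:floor}, and they satisfy \eqref{eq:balance} up to $2/ET_k$. Therefore, along a subsequence,
\begin{equation}\label{eq:limit}
EN_{T_k}/ET_k\longrightarrow x^\nu\ \text{in }\ell_1,\quad\text{where }\nu\in\mathcal V_\eta\text{ is the weak limit of the }\nu_k .
\end{equation}
In particular, $\mathcal X_\eta\ne\emptyset$.

Let $\eta>0$. By \eqref{eq:floor} and the first paragraph, $\nu\in\mathcal V_\eta$ puts no mass on infinite delays. The conditional law $\nu(a|s)$ is that of the actual pull under an SRS policy, and \eqref{eq:balance} says that $\nu$ is stationary for it. Conversely, each SRS policy has exactly one stationary law, by Doeblin's condition. Indeed, pulling each arm $M$ times in turn leads from any state to one fixed state with probability bounded below.

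For $\eta=1$ the pulls are iid uniform. Hence $\un(a,1,i,j)=K^{-2}\mu_{C,a}(i)P_{C,a}(j|i)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:sim}]
Fix an arm $a$. Let $\Theta$ be the kernel on $\mathcal S^2$ that moves two copies of this arm independently until they meet, and together afterwards. By ergodicity, the expected meeting time $\phi_a(i,\tilde i)$ is finite. It satisfies
\begin{equation}\label{eq:meet}
(\Theta^d\phi_a)(i,\tilde i)\le\phi_a(i,\tilde i)-\mathbb I_{\{i\ne\tilde i\}}\quad\text{for every }d\ge1 .
\end{equation}
Feed $\sigma$ only the virtual observations, and pull the arms that it selects. At the first pull of arm $a$, draw the virtual observation independently from the law prescribed by the virtual state. From then on, the real and virtual delays of $a$ agree.

Consider a later pull of $a$, with delay $d$ and real and virtual last states $i$ and $\tilde i$. On seeing $Y=j$, draw $\tilde Y$ from the conditional law of the second coordinate of $\Theta^d(\cdot|i,\tilde i)$ given that the first is $j$. Given the past, $(Y,\tilde Y)$ has law $\Theta^d(\cdot|i,\tilde i)$. So the virtual trajectory has the required law.

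The two marks agree if $i=\tilde i$. By \eqref{eq:meet}, the current value of $\phi_a$ plus the number of these later pulls made with $i\ne\tilde i$ is a supermartingale. That number therefore has mean at most $\max\phi_a$. Take $\gamma=\sum_a(1+\max\phi_a)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:finite}]
For (a), let $x=x^\nu$. Draw $\tilde s$ from the state marginal of $\nu$, and apply Lemma~\ref{lem:sim} to the rule $\nu(a|s)$. The virtual trajectory is stationary, so its expected table is $nx$. Each discrepancy changes the table by at most $2$.

For (b), assume that $E\tau>0$. Use Lemma~\ref{lem:sim} to run independent virtual copies of the stopped rule one after another, each from a fresh copy of its starting state. If the $k$th copy ends at time $T_k$, then $ET_k=kE\tau$. The real table satisfies $\|EN_{T_k}-kEN_\tau\|\le2\gamma k$, where $EN_\tau$ refers to the original rule. Divide by $k$ and apply \eqref{eq:limit}.
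\end{IEEEproof}

\section{Proofs of Lemma~\ref{lem:absorb} and Proposition~\ref{prop:R}}\label{app:R}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:absorb}]
Put $B=\ell(C';\e)$. Every transition that is possible under $C$ has probability at least $e^{-B}$ under $C'$. If $u=(a,d,i,j)$ is possible and $d\le M$, a path of $d$ such transitions leads from $i$ to $j$. Hence $p_{C'}(u)\ge e^{-MB}$. If $d>M$, then $p_{C'}(u)\ge\min_{i'}P_{C',a}^M(j|i')\ge e^{-MB}$. This proves (a). Taking $C'=C$ shows that $\ell(C;\cdot)$ is Lipschitz on tables on the possible marks. Also, $R_0<\infty$ when $\Alt(C)\neq\emptyset$.

For (b), put $t'=M\|y-tx\|/\kappa$. By convexity, $tx+t'\un=(t+t')x'$ for some $x'\in\mathcal X_\eta$. By (a) and $\un\ge\kappa\e$, we have $\ell(C';y)\le(t+t')\ell(C';x')$ for all $C'$. Also, $\ell(C;y)\ge(t+t')\ell(C;x')-c\|y-tx\|$. Hence $F(y)\le tR_\eta+t'R_0+c\|y-tx\|$.
\end{IEEEproof}

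\begin{IEEEproof}[Proof of Proposition~\ref{prop:R}]
(a) By Lemma~\ref{lem:absorb}(a), $F$ is an infimum of continuous linear functions. It is therefore upper semicontinuous, and Lemma~\ref{lem:compact} gives attainment. Keeping only the delay-one terms in \eqref{eq:R} gives
\[
R_1\ge K^{-2}\inf_{C'\in\Alt(C)}\sum_{a,i}\mu_{C,a}(i)\,D\big(P_{C,a}(\cdot|i)\|P_{C',a}(\cdot|i)\big).
\]
For identifiable $C$, this is positive by Pinsker's inequality.

(b) Let $f$ be a function on marks with $|f|\le1$. Let $V_n^\eta(s)$ be the maximum of $E\langle f,N_n\rangle$ over $\eta$-rules started from $s$, and put $g_\eta=\max_{x\in\mathcal X_\eta}\langle f,x\rangle$. By Proposition~\ref{prop:finite},
\begin{equation}\label{eq:span}
|V_n^\eta(s)-ng_\eta|\le2\gamma .
\end{equation}
The dynamic programming equation is
\[
V_{n+1}^\eta(s)=(1-\eta)\max_aq(s,a)+\frac\eta K\sum_aq(s,a),
\]
where $q(s,a)=E[f(u_0)+V_n^\eta(s_1)\mid s_0=s,A_0=a]$. By \eqref{eq:span}, the values of $q$ differ by at most $2+4\gamma$. Induction gives $V_n^\eta-V_n^{\eta'}\le n(2+4\gamma)(\eta'-\eta)$, and so $g_\eta-g_{\eta'}\le(2+4\gamma)(\eta'-\eta)$.

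This holds for every $f$. By the Hahn--Banach theorem, every point of $\mathcal X_\eta$ is within $(2+4\gamma)(\eta'-\eta)$ of $\mathcal X_{\eta'}$. Apply Lemma~\ref{lem:absorb}(b) with $t=1$ and with $\eta'$ in place of $\eta$.

(c) Let $x^*\in\mathcal X_0$ be optimal. A \emph{sweep} pulls each arm $n_0$ times in succession. By ergodicity, we can choose $n_0$ so that the expected table of a sweep is at least $2\gamma M\e$ from every state. Repeat cycles that consist of $n$ pulls of the rule in Proposition~\ref{prop:finite}(a) for $x^*$, followed by a sweep. After the first cycle, no delay exceeds $n+Kn_0$.

By Lemma~\ref{lem:absorb}(a), the expected table $y$ of each cycle satisfies $\ell(C';y)\ge n\ell(C';x^*)$ for all $C'$. It also satisfies $\ell(C;y)\le n\ell(C;x^*)+c$. By \eqref{eq:limit} and upper semicontinuity, some $\nu\in\mathcal V_0$ has all delays at most $n+Kn_0$ and $F(x^\nu)\ge(nR_0-c)/(n+Kn_0)$. Take $n=d_{\max}-Kn_0$.

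(d) For $C=C_h$, the convex set $\mathcal X_\eta$ is invariant under permutations of the arms other than $h$. Averaging over these permutations shows that the minimum over $j\ne h$ in \eqref{eq:R} can be replaced by the mean. Thus
\begin{equation}\label{eq:mean}
R_\eta=\max_{x\in\mathcal X_\eta}\frac1{K-1}\sum_{j\ne h}\{\ell(C_j;x)-\ell(C_h;x)\}.
\end{equation}
This is the maximum of a bounded linear function, so \eqref{eq:span} applies after scaling. Within $n$ pulls, no delay exceeds $n+K$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
Let $D_0=\frac13\log2$. This is the relative entropy between the Bernoulli laws with parameters $1/3$ and $2/3$, in either order. Fix distinct arms $h,j,l$. Constants in this appendix may depend on $\eta$.

We construct $r\in(0,R_\eta]$ and log-likelihood ratio processes $Z_{hj},Z_{hl}$ with bounded increments and bounded initial values, such that under every $\eta$-rule
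\begin{equation}\label{eq:decomp}
Z_{hj}(n)\le rn+H^j_n+c,\qquad Z_{hl}(n)\le rn+H_n^l+c .
\end{equation}
Here $H^j,H^l$ are martingales that start at zero and have bounded increments. Moreover, the increments of $\Xi=H^j-H^l$ have conditional variance at least some $v>0$.

\emph{The case $\eta>0$.} Let the odd arm be iid Bernoulli$(1/3)$ and the others iid Bernoulli$(2/3)$. The conditional drift of $Z_{hj}$ is $D_0P(A_t\in\{h,j\}\mid\mathcal F_t)$, which is at most $r=D_0(1-(K-2)\eta/K)$. Always intending to pull $h$ gives equality for all alternatives, so $r\le R_\eta$. The Doob decomposition gives \eqref{eq:decomp}. The variance condition holds because arm $j$ is pulled with conditional probability at least $\eta/K$.

\emph{The case $\eta=0$.} Let $\mathcal S=\{0,1\}^K$. Each arm is a shift register that holds the last $K$ bits of an iid sequence. The bits are Bernoulli$(1/3)$ on the odd arm and Bernoulli$(2/3)$ on the others. These TPMs are ergodic and have the same zero pattern. Pulling the arms in cyclic order sees every bit, so $R_0\ge r=2D_0$.

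Now enlarge $\mathcal F_n$ by all the bits generated since the observations recorded in $s_0$, and let $Z_{hj},Z_{hl}$ be the log-likelihood ratios for this filtration. They are random walks with drift $r$, and their difference has nondegenerate increments. This gives \eqref{eq:decomp}. The proof of Lemma~\ref{lem:com} applies unchanged to the larger filtration.

\emph{Conclusion in both cases.} Let $\pi\in\Pi(\epsilon)$ have $E\tau<\infty$. Lemma~\ref{lem:com}, \eqref{eq:decomp} and optional stopping give
\[
\Lambda-4\le E\min\{Z_{hj}(\tau),Z_{hl}(\tau)\}\le rE\tau+c-\tfrac12E|\Xi_\tau| .
\]
Choose $n$ of order $\Lambda$ such that $Z_{hj}(t)\le\Lambda/2$ surely for all $t\le n$. By Lemma~\ref{lem:com}, $P(\tau<n)\le4/\Lambda$, which is at most $1/2$ for small $\epsilon$. Hence $E\Xi_{\tau\wedge n}^2\ge vE(\tau\wedge n)\ge vn/2$. Azuma's inequality gives $E\Xi_{\tau\wedge n}^4\le cn^2$. Since $|\Xi|$ is a submartingale, H\"older's inequality yields
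\[
E|\Xi_\tau|\ge E|\Xi_{\tau\wedge n}|\ge\frac{(E\Xi_{\tau\wedge n}^2)^{3/2}}{(E\Xi_{\tau\wedge n}^4)^{1/2}}\ge\frac{\sqrt\Lambda}{c}.
\]
Thus $E\tau\ge\Lambda/r+c_\eta\sqrt\Lambda\ge\Lambda/R_\eta+c_\eta\sqrt\Lambda$ for small $\epsilon$.

\section{Proofs of Lemma~\ref{lem:three} and Proposition~\ref{prop:known}}\label{app:known}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:three}]
Part (i) follows from Lemma~\ref{lem:absorb}(a). For (ii), let $\mathcal R$ be the image of $\mathcal X_\eta$ under $x\mapsto(\ell(C_j;x)-\ell(C_h;x))_{j\ne h}$. Then use Proposition~\ref{prop:finite} and \eqref{eq:mean}.

For (iii), choose $k$ such that the stationary laws of $k$ consecutive observations under $P_1$ and $P_2$ differ; here $k=2$ suffices. Let $\delta_0>0$ be their total variation distance. With probability $K^{-w}$, the next $w$ pulls are all of arm $h$. If $w$ is large, the last $k$ of these observations have a law within $\delta_0/4$ of the stationary one. This holds from any state, under both $C_h$ and $C_j$. So the two laws of the $w$ pulls are at total variation distance at least $\delta_1=K^{-w}\delta_0/2$. The expectation in (iii) is their Bhattacharyya coefficient, which is at most $(1-\delta_1^2)^{1/2}$.
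\end{IEEEproof}

The rest of this appendix proves Proposition~\ref{prop:known} from Lemma~\ref{lem:three} alone. We work under $C_h$ and write $R=R_\eta$. By (iii) and Jensen's inequality, uniform pulls have a positive drift. With (ii), this gives $1/c\le R\le b$. In particular, $k\le cm$.

\subsection{The Fluctuations in One Block}
\begin{Lemma}\label{lem:block}
Suppose that $\hat h=h$. Let $\Delta=\sum_{t=0}^{m-1}\xi_t$ be the gain in one block of step (2), with time counted from the start of the block. Conditionally on the past, and for every coordinate $l$,
\[
E\bar\Delta\ge mR-1-c_0,\qquad E(\bar\Delta-mR)^2\le c_1m,\qquad E(\Delta_l^\circ)^2\le c_1m(1+\omega),
\]
where $c_1$ is a constant.
\end{Lemma}
\begin{IEEEproof}
The first bound holds by the choice of the rule.

Let $r\in\mathcal R$. The coordinates of $r^\circ$ sum to zero, so $\|r^\circ\|_\infty\le J\max_lr_l^\circ\le J\psi(R-\bar r)$. Since $\psi$ is concave, nondecreasing and nonnegative, $\psi(y)\le(1+my)\psi(1/m)$. Thus
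\begin{equation}\label{eq:steer}
\|nr^\circ\|_\infty\le J\omega\,\big(1+n(R-\bar r)\big)\quad\text{for all }n\le m .
\end{equation}
Fix $t<m$ and put $n=m-1-t$. Define
\[
U_t=E\Big[\sum_{t<t'<m}\xi_{t'}\,\Big|\,\mathcal F_{t+1}\Big],\qquad\Gamma_t=nR-\bar U_t .
\]
Given $\mathcal F_{t+1}$, the rest of the block is an $\eta$-rule. By (ii), $U_t$ is within $c_0$ of $nr$ for some random $r\in\mathcal R$. Hence $\Gamma_t\ge-c_0$ and $n(R-\bar r)\le\Gamma_t+c_0$.

Also by (ii), the first $t+1$ pulls have an expected mean gain of at most $(t+1)R+c_0$. Therefore
\[
E\Gamma_t\le nR-(mR-1-c_0)+(t+1)R+c_0=1+2c_0 .
\]
It follows that $E|\Gamma_t|\le c$. By \eqref{eq:steer}, $E\|U_t^\circ\|_\infty\le J\omega(1+E\Gamma_t+c_0)+2c_0\le c(1+\omega)$. Expanding the squares gives
\begin{align*}
E(\Delta_l^\circ)^2&=\sum_tE(\xi_{t,l}^\circ)^2+2\sum_tE[\xi_{t,l}^\circ U_{t,l}^\circ],\\
E(\bar\Delta-mR)^2&=\sum_tE(\bar\xi_t-R)^2-2\sum_tE[(\bar\xi_t-R)\Gamma_t].
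\end{align*}
The remaining two bounds now follow from (i).
\end{IEEEproof}

\subsection{Balancing the Alternatives}
\begin{Lemma}\label{lem:balance}
Suppose that $\hat h=h$, and let $S\in\mathbb R^J$ be the total gain in step (2). Conditionally on step (1), $E(\Lambda-\min_lS_l)^+\le cm$.
\end{Lemma}
\begin{IEEEproof}
We have $\min_lS_l=\bar S+\min_lS_l^\circ$, and we treat the two terms separately.

By Lemma~\ref{lem:block}, $\bar S-kmR$ is a sum of $k$ terms with conditional means at least $-1-c_0$ and conditional variances at most $c_1m$. Since $kmR\ge\Lambda$,
\begin{equation}\label{eq:meanpart}
E(\Lambda-\bar S)^+\le(1+c_0)k+\sqrt{c_1km}\le cm .
\end{equation}

Let $W$ be the sum of $\Delta^\circ$ over the completed blocks. Put
\[
\rho=\alpha m,\qquad\alpha=\max\{2b,\,2c_1(J-1)^2\},\qquad\Phi=\sum_le^{-W_l/\rho}.
\]
The policy picks the $j$ for which $W_j$ is least. Some coordinate of $W$ is nonnegative, so $\Phi\le1+(J-1)e^{-W_j/\rho}$. Hence
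\[
\sum_le^{-W_l/\rho}\,m(r^{(j)})_l^\circ=\omega\,\frac{Je^{-W_j/\rho}-\Phi}{J-1}\ge\omega\,\frac{\Phi-J}{(J-1)^2}.
\]
Let $\Phi'$ be the value of $\Phi$ after the next block. We have $|\Delta_l^\circ|\le2bm\le\rho$, and $e^{-y}\le1-y+y^2$ for $|y|\le1$. Also, $E\Delta^\circ$ is within $2c_0$ of $m(r^{(j)})^\circ$. By Lemma~\ref{lem:block}, conditionally on the past,
\[
E\Phi'\le\Phi-\frac{\omega(\Phi-J)}{\rho(J-1)^2}+\frac{2c_0}\rho\,\Phi+\frac{c_1m(1+\omega)}{\rho^2}\,\Phi .
\]
Put $q=\omega/(2\rho(J-1)^2)$. Then $q\le1/2$, because $\omega\le2bm$. The choice of $\alpha$ gives $c_1m\omega/\rho^2\le q$. So, for a constant $c_2$,
\[
E\Phi'\le(1-q+c_2/m)\,\Phi+2qJ .
\]
Initially $\Phi=J$. By induction, $E\Phi\le2J(1+c_2/m)^n$ after $n$ blocks. As $k\le cm$, we have $E\Phi\le c$ at the end of step (2). Jensen's inequality then gives
\[
E[-\min_lS_l^\circ]\le\rho\,E\log\Phi\le\rho\log E\Phi\le cm .
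\]
Since $-\min_lS_l^\circ\ge0$, adding \eqref{eq:meanpart} completes the proof.
\end{IEEEproof}

\subsection{The Error Probability and the Expected Time}
Under $C_h$, each $e^{Z_{jh}(n)}$ is a nonnegative martingale started at one. Ville's inequality and a union bound give $P(\theta\ne h)\le\epsilon$ and $P(\hat h\ne h)\le(K-1)e^{-m}$.

Suppose that uniform pulls begin at a stopping time $t$. Every pull has $E[e^{-\xi_{t',j}/2}\mid\mathcal F_{t'}]\le1$. With (iii), this gives
\[
P(Z_h(t+n)<y\mid\mathcal F_t)\le J\,e^{(y-Z_h(t))/2}(1-\delta)^{\lfloor n/w\rfloor}.
\]
Sum the minimum of this bound and $1$ over $n$. The conditional expected time for $Z_h$ to reach $y$ is then at most
\begin{equation}\label{eq:finish}
c\big(1+(y-Z_h(t))^+\big).
\end{equation}

By \eqref{eq:finish}, the length $n_1$ of step (1) has mean at most $cm$. Step (2) has length $km\le\Lambda/R+m$. Let $\zeta=(\Lambda+\log(K-1)-Z_h(n_1+km))^+$ be the deficit at the start of step (3).

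On $\{\hat h=h\}$ we have $Z_h(n_1)>0$, so Lemma~\ref{lem:balance} gives $E[\zeta;\hat h=h]\le cm$. In all cases $\zeta\le c(m^2+n_1)$, by (i). Hence $E[\zeta;\hat h\ne h]\le c(m^2e^{-m}+En_1)\le cm$. By \eqref{eq:finish}, step (3) has mean length at most $cm$. Altogether $E\tau\le\Lambda/R+cm$, which proves Proposition~\ref{prop:known}.

\section{Proof of Proposition~\ref{prop:general}}\label{app:general}
\subsection{The Stopping Rule}
Under $C$, the ratio $\bar L_n/L_n(C)$ is a nonnegative supermartingale started at one. A wrong declaration forces it to reach $1/\epsilon$. By Ville's inequality, $\pi^\dagger(\epsilon)\in\Pi(\epsilon)$.

Put $t=1/(n+K)$, and consider the arrays $C'=(1-t)C+tC''$ with $C''$ arbitrary. They form a set of prior probability $t^{K|\mathcal S|(|\mathcal S|-1)}$. Each satisfies $p_{C'}(u)\ge(1-t)^dp_C(u)$ for marks with delay $d$. The delays in the first $n$ marks sum to at most $K(n+K)$. Thus, on every path,
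\begin{equation}\label{eq:mix}
\bar L_n\ge4^{-K}(n+K)^{-K|\mathcal S|^2}L_n(C).
\end{equation}

\subsection{Good Stages}
Let the stages run for ever. In stage $m$, let $N'$ and $N''$ be the tables of steps (1) and (2). Let $\bar x$ be the sum, over the blocks, of the conditional expected table of the block given its past, under $C$. Call the stage \emph{good} if
\begin{align}
|N'(u)-m^9\un(u)|&\le m^5&&\text{for all marks with }d=1,\label{eq:good1}\\
|N''(u)-\bar x(u)|&\le m^{13/2}&&\text{for all marks with }d\le m^2.\label{eq:good2}
\end{align}
Apply Lemma~\ref{lem:sim} to the uniform rule. It shows that the expected count of a mark changes by at most $\gamma$ when the starting state changes. So $EN'(u)$ is within $\gamma$ of $m^9\un(u)$, and the Doob martingale of $N'(u)$ has increments at most $1+\gamma$. Also, $N''(u)-\bar x(u)$ is a sum of $m^8$ martingale differences bounded by $m^2$. By Azuma's inequality and a union bound, stage $m$ fails to be good with probability at most $ce^{-m/c}$.

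Assume for now that $\Alt(C)\ne\emptyset$, and write $R=R_\eta$. We claim that, in a good stage with $m$ larger than a constant,
\begin{equation}\label{eq:stage}
\ell(C';N'+N'')-\ell(C;N'+N'')\ge m^{10}R-cm^9\quad\text{whenever }h(C')\ne h(C).
\end{equation}

\emph{Estimation.} By \eqref{eq:good1}, $N'\ge\frac\kappa2m^9\e$. So $\hat\e=\e$, and $\hat C$ has the zero pattern of $C$. Moreover, $\hat C$ is within $cm^{-4}$ of $C$, and identifiability gives $\hat h=h(C)$. For the true and estimated TPMs of one arm,
\[
\hat P^d-P^d=\sum_{n=0}^{d-1}\hat P^{d-1-n}(\hat P-P)P^n .
\]
The rows of $\hat P-P$ sum to zero, and $P^n$ converges geometrically to a matrix with equal rows. Hence $|p_{\hat C}(u)-p_C(u)|\le cm^{-4}$ for all marks. By Lemma~\ref{lem:absorb}(a), $p_C$ is bounded below on the possible marks. So the logarithms also differ by at most $cm^{-4}$ on these marks.

Fix a rule for one block. Its laws under $C$ and $\hat C$ are within $cm^{-2}$ in total variation. Its expected tables $x$ and $\hat x$ under these two arrays have mass $m^2$. Therefore
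\begin{equation}\label{eq:pert}
\|x-\hat x\|\le c,\qquad|\ell(C;x)-\ell(\hat C;\hat x)|\le c .
\end{equation}

\emph{Planning.} Let $x^*\in\mathcal X_\eta$ attain $R$. By Proposition~\ref{prop:finite}(a) and \eqref{eq:pert}, some rule has $\|\hat x-m^2x^*\|\le c$. Since $m$ is large, Lemma~\ref{lem:absorb}(a) gives $\ell(C';\hat x+\sqrt m\,\e)\ge m^2\ell(C';x^*)$ for all $C'$. The left side is infinite if $\ell(C';\e)=\infty$. So this rule has $\hat F(\hat x)\ge m^2R-c$, and the same holds for the rule that the policy uses.

Apply \eqref{eq:pert} and Lemma~\ref{lem:absorb}(a) to the latter rule. Whenever $h(C')\neq h(C)$, we obtain $\ell(C';x+2\sqrt m\,\e)-\ell(C;x)\ge m^2R-c$. Summing over the blocks gives
\begin{equation}\label{eq:planned}
\ell(C';\bar x+2m^{17/2}\e)-\ell(C;\bar x)\ge m^{10}R-cm^8 .
\end{equation}

\emph{Realisation.} In a block, only the first pull of each arm can have a delay above $m^2$. Such marks therefore have total mass at most $Km^8$ in each of $N''$ and $\bar x$. With \eqref{eq:good2}, this gives $\|N''-\bar x\|\le cm^{17/2}$. For large $m$, the bound $N'\ge\frac\kappa2m^9\e$ and Lemma~\ref{lem:absorb}(a) yield
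\[
\ell(C';N'+N'')\ge\ell(C';\bar x+2m^{17/2}\e).
\]
Also, $\ell(C;N'+N'')\le\ell(C;\bar x)+cm^9$. Now \eqref{eq:stage} follows from \eqref{eq:planned}.

\subsection{The Expected Time}
Stage $k$ ends at time $n_k=\sum_{m\le k}(m^9+m^{10})$, which has order $k^{11}$. Let $\mathcal E_k$ be the event that all stages $m\in[\sqrt k,k]$ are good. Then $P(\mathcal E_k^c)\le cke^{-\sqrt k/c}$.

The earlier stages contain at most $ck^{11/2}$ pulls. Each of these lowers $\ell(C';\cdot)-\ell(C;\cdot)$ by at most $c$, because $\ell(C';\cdot)\ge0$. By \eqref{eq:mix} and \eqref{eq:stage}, on $\mathcal E_k$ and for large $k$,
\[
\log\bar L_{n_k}-\sup_{C':\,h(C')\ne h(C)}\log L_{n_k}(C')\ge n_kR-ck^{10}.
\]
Since $R\ge R_1>0$, the right side is at least $\Lambda$ for all $k\ge k_\epsilon$, where $k_\epsilon$ can be chosen with $n_{k_\epsilon}\le\Lambda/R+c\Lambda^{10/11}$. For such $k$, the event $\mathcal E_k$ implies $\tau\le n_k$. Hence
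\[
E_C[\tau]\le n_{k_\epsilon}+\sum_{k\ge k_\epsilon}(n_{k+1}-n_k)P(\mathcal E_k^c)\le\Lambda/R+c\Lambda^{10/11}.
\]
Finally, suppose that $\Alt(C)=\emptyset$. After any good stage with $m$ larger than a constant, every configuration with a different answer has likelihood zero. The policy has stopped by then, and the same summation gives $E_C[\tau]\le c$.

\section{Proof of Theorem~\ref{thm:noisy}}\label{app:noisy}
We verify the three properties of Lemma~\ref{lem:three}. The state now consists of two probability vectors for each arm. They are the laws of its current hidden state given its past outputs, computed under $P_1$ and under $P_2$. We allow all such arrays as states, so the state space is invariant under permutations of the arms.

Let $g>0$ be the least entry of $G$. Property (i) holds with $b=\log(1/g)$. The proof of (iii) is unchanged, with $k$ chosen so that the stationary laws of $k$ consecutive outputs differ.

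\emph{Forgetting.} Choose $M$ such that $P_1^M$ and $P_2^M$ are positive. One time step multiplies each vector by a diagonal matrix with entries in $[g,1]$, then by $P_1$ or $P_2$, and then normalises it. The diagonal matrix is the identity if the arm is not pulled. The product over $M$ steps has all entries in $[\alpha,1]$, for a fixed $\alpha>0$.

Such a matrix maps the nonzero nonnegative vectors into a set of diameter at most $2\log(1/\alpha)$ in Hilbert's projective metric. By Birkhoff's theorem \cite[Ch.~3]{Seneta}, it contracts this metric by a factor below one that depends only on $\alpha$. Hence there is $\varrho<1$ such that any two states, after being fed the same $n$ pulls and outputs, differ by at most $c\varrho^n$.

\emph{Simulation.} Imitate a rule from a virtual starting state, as in Lemma~\ref{lem:sim}. Now draw each virtual output using a maximal coupling of the real and virtual predictive laws under $C_h$. After $n$ consecutive agreements, the next pair of outputs disagrees with probability at most $\min\{1-g,c\varrho^n\}$. So each run of agreements lasts for ever with probability bounded below, and the expected number of runs is at most $c$.

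At the $n$th step of a run, the real and virtual increments differ by at most $c\varrho^n$. At a disagreement, they differ by at most $2b$. Therefore $E\sum_t\|\xi_t-\tilde\xi_t\|_\infty\le c$.

\emph{Property (ii).} Let $V_n(s,z)$ be the support function of the compact convex set $\mathcal R_n(s)$ in the direction $z$. The simulation gives $|V_n(s,z)-V_n(s',z)|\le c\|z\|_1$ for all states $s,s'$. In $n$, the sequence $\sup_sV_n$ is subadditive and the sequence $\inf_sV_n$ is superadditive. So $V_n(s,z)/n$ has a limit $V(z)$ that does not depend on $s$, and
\[
|V_n(s,z)-nV(z)|\le c\|z\|_1 .
\]
The function $V$ is sublinear and permutation invariant. It is therefore the support function of a compact, convex, permutation invariant set $\mathcal R$, and the last display is the Hausdorff bound in (ii). The limit in the theorem is $V(\mathbf 1/J)=\max_{r\in\mathcal R}\bar r$.

Appendix~\ref{app:known} now gives $R_\eta\ge1/c$ and the upper bound in \eqref{eq:main}.

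\emph{Lower bound.} Let $\pi\in\Pi(\epsilon)$ have $E\tau<\infty$. Follow $\pi$ until time $\tau\wedge n$. From then until time $n$, use a rule whose expected mean gain is at least $(n-\tau\wedge n)R_\eta-c_0$. The combined rule has an expected mean gain of at most $nR_\eta+c_0$. Thus
\[
E\sum_{t<\tau\wedge n}\bar\xi_t\le R_\eta E(\tau\wedge n)+2c_0 .
\]
Let $n\to\infty$, using dominated convergence. Lemma~\ref{lem:com}, whose proof is unchanged, gives $\Lambda-2\le R_\eta E\tau+2c_0$. This is the lower bound in \eqref{eq:main}.

\begin{thebibliography}{99}
\bibitem{VAS} N.~K. Vaidhiyan, S.~P. Arun, and R.~Sundaresan, ``Neural dissimilarity indices that predict oddball detection in behaviour,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, pp. 4778--4796, 2017.
\bibitem{VS} N.~K. Vaidhiyan and R.~Sundaresan, ``Learning to detect an oddball target,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp. 831--852, 2018.
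\bibitem{KSrested} P.~N. Karthik and R.~Sundaresan, ``Learning to detect an odd Markov arm,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, pp. 4324--4348, 2020.
\bibitem{KS} P.~N. Karthik and R.~Sundaresan, ``Detecting an odd restless Markov arm with a trembling hand,'' arXiv:2005.06255, 2020.
\bibitem{KSlearn} P.~N. Karthik and R.~Sundaresan, ``Learning to detect an odd restless Markov arm with a trembling hand,'' arXiv:2105.03603, 2021.
\bibitem{KRT} P.~N. Karthik, K.~S. Reddy, and V.~Y.~F. Tan, ``Best arm identification in restless Markov multi-armed bandits,'' arXiv:2203.15236, 2022.
\bibitem{KTMT} P.~N. Karthik, V.~Y.~F. Tan, A.~Mukherjee, and A.~Tajer, ``Optimal best arm identification with fixed confidence in restless bandits,'' arXiv:2310.13393, 2023.
\bibitem{CCZ} L.~Citron, K.~Cohen, and Q.~Zhao, ``Searching for a hidden Markov anomaly over multiple processes,'' arXiv:2506.17108, 2025.
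\bibitem{Chernoff} H.~Chernoff, ``Sequential design of experiments,'' \emph{Ann. Math. Statist.}, vol.~30, no.~3, pp. 755--770, 1959.
\bibitem{NV} S.~Nitinawarat and V.~V. Veeravalli, ``Controlled sensing for sequential multihypothesis testing with controlled Markovian observations and non-uniform control cost,'' \emph{Sequential Analysis}, vol.~34, no.~1, pp. 1--24, 2015.
\bibitem{Keener} R.~Keener, ``Second order efficiency in the sequential design of experiments,'' \emph{Ann. Statist.}, vol.~12, no.~2, pp. 510--532, 1984.
\bibitem{LL} S.~P. Lalley and G.~Lorden, ``A control problem arising in the sequential design of experiments,'' \emph{Ann. Probab.}, vol.~14, no.~1, pp. 136--172, 1986.
\bibitem{DTV} V.~P. Dragalin, A.~G. Tartakovsky, and V.~V. Veeravalli, ``Multihypothesis sequential probability ratio tests, Part II: Accurate asymptotic expansions for the expected sample size,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, pp. 1366--1383, 2000.
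\bibitem{WHL} S.~Wang, L.~Huang, and J.~C.~S. Lui, ``Restless-UCB, an efficient and low-complexity algorithm for online restless bandits,'' arXiv:2011.02664, 2020.
\bibitem{HXCW} Y.~Hong, Q.~Xie, Y.~Chen, and W.~Wang, ``Restless bandits with average reward: Breaking the uniform global attractor assumption,'' arXiv:2306.00196, 2023.
\bibitem{Blackwell} D.~Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol.~6, no.~1, pp. 1--8, 1956.
\bibitem{KCG} E.~Kaufmann, O.~Capp\'e, and A.~Garivier, ``On the complexity of best-arm identification in multi-armed bandit models,'' \emph{J. Mach. Learn. Res.}, vol.~17, no.~1, pp. 1--42, 2016.
\bibitem{Seneta} E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd~ed. Springer, 1981.
\end{thebibliography}
\end{document}
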